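\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Ball in a Groove, with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the forces on an elastic sphere in a frictional groove from the full hysteretic contact law of Mindlin and Deresiewicz, without assuming proportional loading. For opening angle $\pi-2\gamma$ and friction coefficient $k$, every load history that keeps both contacts closed fixes the forces uniquely if and only if $k\tan\gamma<1$. For all $k$, raising gravity from zero can only load the contacts proportionally. An earlier history is erased from the forces at a finite load in the ``plastic'' regime. In the ``elastic'' regime it leaves an excess force that varies as a power of the load, with an exponent that we compute. Finally, in any assembly of Hertzian bodies, slip-free loading is proportional and unique if $k^2\le24\kappa$, where $\kappa$ is the ratio of tangential to normal contact stiffness. The constant $24$ is sharp.
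\end{abstract}
\maketitle

A packing of frictional grains usually has more contact forces than equations of equilibrium. The missing information is stored in the small deformations of the contacts, which depend on how the packing was loaded. It is natural to expect that a knowledge of the loading history removes this stress indeterminacy. With Coulomb friction this expectation needs proof: Ballard showed that the quasi-static evolution of an elastic system can be non-unique at arbitrarily small friction \cite{ballard}.

The simplest granular test case, a ball in a groove, was introduced by Halsey and Erta\c{s} \cite{he}. They raised gravity from zero, supposed that the ratio of tangential to normal force stays constant at each contact, and found an elastic double-rolling regime and a plastic rolling-sliding regime. Their analysis treats this one history, and does not exclude other responses to it.

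Later work on the groove used rigid disks or linear springs \cite{mcnamara,donolato}. In particular, McNamara, Garc\'{\i}a-Rojo and Herrmann showed in a symmetric groove how indeterminacy becomes memory, and found force jumps in grooves steep enough to wedge the disk \cite{mcnamara}. For packings there are uniqueness criteria for the instantaneous response to a load increment \cite{mh,kuhn}, and for plane linear elasticity there is an optimal condition for the existence of continuous evolutions \cite{bi}. These results do not give uniqueness over a whole history. Nor do they treat Hertzian contacts, which have no stiffness at zero load and whose memory is an entire function.

Here we solve the groove problem with this memory included. We find the exact condition under which all histories determine the forces. We then show that the solution of Ref.~\cite{he} is the only response to rising gravity, and find how it is approached after any other preparation. Lastly, we extend the proportionality of slip-free loading to assemblies of any size.

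Let the walls be inclined at $\theta_L=\gamma+\delta$ and $\theta_R=\gamma-\delta$ to the horizontal, with $0\le\delta<\gamma<\pi/2$, and write $\tau=\tan\gamma$. The ball moves in the plane normal to the groove axis, under a force through its center whose size and direction may both vary. We describe this load by the normal forces $P_L(t),P_R(t)$ that would balance it without friction. Torque balance makes the two upward tangential forces equal to a common value $T$. Force balance then gives the normal forces
\begin{equation}
N_i=P_i-\tau T,\qquad i=L,R. \label{equil}
\end{equation}
For a weight $W$ we have $P_i=p_iW$, where $p_L=\sin\theta_R/\sin2\gamma$ and $p_R=\sin\theta_L/\sin2\gamma\ge p_L$.

We choose units in which Hertz's law for the normal displacement is $u(N)=N^{2/3}$. As in Ref.~\cite{he}, the normal and tangential elastic problems are taken to be decoupled. The stiffness ratio is $\kappa=2(1-\nu)/(2-\nu)$ for Poisson ratio $\nu$, with the customary neglect of transverse microslip when $\nu\ne0$ \cite{md,johnson}. Reference \cite{he} has $\kappa=1$, and we allow any $\kappa>0$. Rolling shifts a contact by a distance of order $u$, much less than its radius, and we drop this shift along with the other corrections to Hertz theory.

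The memory of a contact can be represented by superposing normal contact solutions \cite{jager,barber,aleshin}. We use this known construction in the following form. For each $n>0$ there is a variable $h(n,t)$, initially zero, that moves only when pushed by one of two bounds:
\begin{equation}
h^-\le h\le h^+,\qquad h^\pm=T\pm k(N-n)_+,\qquad
\pm\dot h>0\ \text{only if}\ h=h^\mp. \label{play}
\end{equation}
Here $y_+=\max(y,0)$, so $h=T$ for $n\ge N$. The tangential displacement $v$ is given by
\begin{equation}
\kappa(v-d)=\int_0^\infty h\,dm,\qquad dm=-u''(n)\,dn=\tfrac29n^{-4/3}dn. \label{compl}
\end{equation}
The sliding distance $d$ obeys Amontons' law: $|T|\le kN$, and $\pm\dot d>0$ only if $T=\pm kN$.

By Eq.~(\ref{play}), a difference $h(n)-h(n')$ that exceeded $k|n-n'|$ could not be growing. Hence $|\partial_nh|\le k$. Comparison with the admissible function $h(0,t)=0$ likewise gives $|h|\le k\min(n,N)$.

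To see that this is the Mindlin-Deresiewicz law, let $\Pi_n$ be the Hertz pressure and $a(n)$ the contact radius at load $n$. The shear traction $\int_0^N\partial_nh\,\partial_n\Pi_n\,dn$ has resultant $T$ and is bounded by $k\Pi_N$. Since $\partial_n\Pi_n$ is a flat-punch distribution, this traction produces the displacement (\ref{compl}). The slip at radius $a(n_0)$ is $d+\int_0^{n_0}h\,|B'|\,dn$, where $B(n)=(2/\pi\kappa)u'(n)\arccos[a(n)/a(n_0)]$ is decreasing. Thus the slip can advance only if $\partial_nh=k$ on $(n_0,N)$, that is, only if the local traction is at its Coulomb limit. Reverse slip is similar. For proportional loading $h=(T/N)\min(n,N)$, and we recover $\kappa(v-d)/u=T/N$.

A translation $Z$ along the bisector of the groove gives $u_i=Z\cos\gamma$ and $v_i=Z\sin\gamma$. A transverse translation or a rotation contributes oppositely at the two contacts. The only kinematic constraint is therefore $v_L+v_R=\tau(u_L+u_R)$. With $S=\kappa(d_L+d_R)$, we have
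\begin{gather}
\sum_i\int h_i\,dm+S=\kappa\tau\sum_iN_i^{2/3}, \label{compat}\\
|T|\le k\min_iN_i,\qquad \pm\dot S>0\ \text{only if}\ T=\pm k\min_iN_i. \label{amont}
\end{gather}
By a {\it solution} we mean continuous functions $T,S,h_i$ that vanish at $t=0$ and obey Eqs.~(\ref{equil}), (\ref{play}), (\ref{compat}) and (\ref{amont}), with $N_i>0$ for $t>0$. On compact intervals of $t>0$ they are to be absolutely continuous, with finite total slip $\iint|\dot h_i|\,dm\,dt$. Loads are absolutely continuous and start from zero. Statements about rates hold almost everywhere.

Two consequences of these equations will be used repeatedly. First, let $\langle\cdot\rangle$ denote the average over the two contacts with weights $N_i^{-1/3}$. Differentiating Eq.~(\ref{compat}) gives
\begin{equation}
\bigl(\dot T-\kappa\tau\langle\dot N\rangle\bigr)\sum_iu'(N_i)
=-\dot S-\sum_i\int_0^{N_i}\dot h_i\,dm. \label{rate}
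\end{equation}
A variable that touches its bound shares its derivative. So $\dot h_i>0$ at $n<N_i$ requires $\dot h_i=\dot T-k\dot N_i$, and $\dot S>0$ requires $\dot T=k\dot N_i$ for some $i$. If $\dot T<k\dot N_i$ at both contacts, the right side of Eq.~(\ref{rate}) is therefore non-negative. Thus in all cases
\begin{equation}
\dot T\ge\min\bigl\{k\dot N_L,\ k\dot N_R,\ \kappa\tau\langle\dot N\rangle\bigr\}. \label{min}
\end{equation}

Second, let $0\le\mu\le k$ and $c\ge0$, and suppose that $\pm(T-\mu N)\le c$ throughout the past of a contact, for one choice of sign. Then
\begin{equation}
\pm[h(n)-\mu n]\le c\qquad(n\le N). \label{half}
\end{equation}
For the upper sign, this held when $N$ last equaled $n$, and since then $h$ can only have been pushed up by $h^-=T-k(N-n)\le\mu n+c$. The lower sign is symmetric. Integration gives
\begin{equation}
\pm\Bigl[\int h\,dm-\tfrac23TN^{-1/3}-\tfrac13\mu N^{2/3}\Bigr]
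\le E(c)\equiv\int\min(c,2kn)\,dm, \label{halfint}
\end{equation}
where $E(c)$ is finite and $E(0)=0$.

\paragraph*{General solutions}

Suppose that $k\tau<1$. Amontons' law then confines $T$ to the interval with ends $T^\pm=\pm k\min_iP_i/(1\pm k\tau)$, and both contacts are closed precisely when both $P_i$ are positive. {\it For $k\tan\gamma<1$, every load history with $P_L,P_R>0$ for $t>0$ has exactly one solution.} This covers any sequence of loading, partial unloading and tilting.

The key observation is that, at a given load, the bounds
\[
h_i^\pm=T\pm k(P_i-\tau T-n)_+
\]
are all increasing functions of $T$. This lets us apply an inequality that Hilpert devised for diffusion with hysteresis \cite{hilpert}. Take two solutions under the same load, marking one by a tilde, and put $\sigma=\mathrm{sgn}(T-\tilde T)$. For each contact and each $n$,
\begin{equation}
\partial_t|h-\tilde h|\le\sigma\,\partial_t(h-\tilde h). \label{hilp}
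\end{equation}
Indeed, both sides vanish almost everywhere on the set $h=\tilde h$, so by symmetry we may take $h>\tilde h$. If $h-\tilde h$ is not increasing, Eq.~(\ref{hilp}) is immediate. If it is increasing, then either $h^-=h>\tilde h\ge\tilde h^-$ or $\tilde h^+=\tilde h<h\le h^+$. In both cases $T>\tilde T$, and Eq.~(\ref{hilp}) is an equality.

Now consider the distance
\[
{\cal D}=\sum_i\Bigl[\int|h_i-\tilde h_i|\,dm+\kappa\tau|u_i-\tilde u_i|\Bigr].
\]
By Eq.~(\ref{equil}), $u_i-\tilde u_i$ has the sign $-\sigma$. Equations (\ref{hilp}) and (\ref{compat}) therefore give
\begin{equation}
\dot{\cal D}\le-\sigma\,\partial_t(S-\tilde S)\le0.
\end{equation}
The last step holds because $S$ can increase only at $T=T^+\ge\tilde T$ and decrease only at $T=T^-\le\tilde T$, and likewise for $\tilde S$. Since ${\cal D}\to0$ as $t\to0$, the two solutions coincide. More generally, two differently prepared balls can never move apart in ${\cal D}$ while they carry the same load.

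For existence we use Moreau's time-stepping method \cite{moreau}. At each step we update $P_i$. For a trial value of $T$, we project each old $h_i(n)$ onto the new interval $[h_i^-,h_i^+]$. Let $\Gamma(T)$ be the left side of Eq.~(\ref{compat}) minus the right, with the old $S$. It is continuous and strictly increasing on $[T^-,T^+]$. We choose its zero if it has one, $T^+$ if $\Gamma<0$ throughout, and $T^-$ if $\Gamma>0$ throughout. We then set $\Delta S=-\Gamma(T)$. This step preserves $h_i(0)=0$ and $|\partial_nh_i|\le k$.

With $|\Delta P|=\max_i|\Delta P_i|$, the increments obey
\begin{equation}
|\Delta T|\le\max\{1/\tau,\ k/(1-k\tau)\}\,|\Delta P|. \label{lip}
\end{equation}
Otherwise each $\Delta N_i$ would be opposite in sign to $\Delta T$, with $k|\Delta N_i|<|\Delta T|$. All of $h_i^\pm$ and $T\pm kN_i$ would move in the direction of $\Delta T$, so neither $h_i$ nor $S$ could move against it. But the right side of Eq.~(\ref{compat}) would move strictly against it, a contradiction. We also have $|\Delta h_i|\le|\Delta T|+k|\Delta N_i|$.

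It remains to control small $n$, where $m$ has infinite mass. For $n<\frac12\min_iN_i$, a change $\pm\Delta h_i>0$ requires $\pm T\ge k(N_i-2n)>0$. Similarly $\pm\Delta S>0$ requires $\pm T>0$. These contributions to Eq.~(\ref{compat}) cannot cancel, so they are bounded by the remaining ones:
\begin{equation}
|\Delta S|+\sum_i\int|\Delta h_i|\,dm\le{\rm const}\,|\Delta P| \label{var}
\end{equation}
on each compact interval of $t>0$.

As the time step shrinks, the Arzel\`a-Ascoli theorem gives a subsequence on which $T$ and $h_i$ converge uniformly on bounded intervals. So does $S$, by dominated convergence. Equations (\ref{lip}) and (\ref{var}) give the limit the required regularity. If the limit has $h_i>h_i^-$ at some time, then the approximants do not increase near that time, and neither does the limit. The other rate conditions follow in the same way, so the limit is a solution.

The same construction works for {\it any} $k$ if we prescribe $N_L(t),N_R(t)$, bounded away from zero, and read off the load from Eq.~(\ref{equil}) afterwards. Only Eq.~(\ref{lip}) needs replacing. If $|\Delta T|>k\max_i|\Delta N_i|$, no term on the left of Eq.~(\ref{compat}) moves against $T$, and $\Delta h_i=\Delta T$ for $n$ above the largest normal force $\bar N$. Hence $2u'(\bar N)|\Delta T|\le\kappa\tau\sum_i|\Delta u_i|$, which serves equally well.

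\paragraph*{Wedged solutions}

The line $k\tau=1$ is the known threshold at which rigid statics permits wedging \cite{mcnamara}. We now show that uniqueness is lost there even for an initially unstressed ball. {\it Whenever $k\tan\gamma\ge1$, some load history has two solutions with different forces.}

We prescribe the normal forces in three stages. First we load proportionally, with $N_L=\rho^3N_R$ and $T=kN_L$. Then
\[
S=N_R^{2/3}\,[\kappa\tau(1+\rho^2)-k\rho^2(1+\rho)]
\]
is positive and increasing if $\rho$ is small, so this is a solution. Next we raise $N_L$ to $N_R$ at fixed $N_R$. By Eq.~(\ref{min}), $T$ does not decrease, so $T$ and $S$ remain positive. Finally we lower the common value $N$ of the normal forces. Equation (\ref{compat}) gives $S\le2(k+\kappa\tau)N^{2/3}$, so $S$ must decrease before $N$ reaches zero. At such a moment $T=-kN$, which forces $h_i=-k\min(n,N)$.

From this state $N$ can continue to fall, with
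\[
T=-kN,\qquad S=2(k+\kappa\tau)N^{2/3},\qquad P_L=P_R=(1-k\tau)N.
\]
If $k\tau=1$, the load is constant along this solution, and remaining at rest is a second one. If $k\tau>1$, the $P_i$ increase along it. In that case we may instead raise $N$ from the same state. Equation (\ref{min}) gives $\dot T\ge0$, so that $dP_i/dN\ge1$. After a change of time variable this second solution carries the same load as the first, but with growing normal forces.

\paragraph*{Rolling solutions}

We now allow any $k$ and return to gravity. Let an arbitrary solution, the ``preparation,'' be given up to a time $t_0$. Afterwards let $P_i=p_iW$, with $W$ non-decreasing and unbounded. We call the ball {\it fresh} if $t_0=0$.

Put $x=T/W$. Amontons' law requires $x\le x_s\equiv kp_L/(1+k\tau)$. By Eq.~(\ref{equil}), $\dot T-\kappa\tau\langle\dot N\rangle=(1+\kappa\tau^2)[\dot T-F(x)\dot W]$, where
\begin{equation}
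F(x)=\frac{\kappa\tau}{1+\kappa\tau^2}\,\frac{p_L+\rho p_R}{1+\rho},\qquad
\rho^3=\frac{N_L}{N_R}=\frac{p_L-\tau x}{p_R-\tau x}. \label{F}
\end{equation}
For $x<p_L/\tau$ the function $F$ is positive and non-increasing, and its limit at $p_L/\tau$ is less than $p_L/\tau$. It thus has a single fixed point $x_r$. Let $x_*=\min(x_r,x_s)$.

There is always a proportional solution, with
\[
T^*=x_*W,\qquad N_i^*=(p_i-\tau x_*)W,\qquad \mu_i\equiv T^*/N_i^*\le k,
\]
and $h_i=\mu_i\min(n,N_i^*)$. For it Eq.~(\ref{compat}) gives
\begin{equation}
S^*=(1+\kappa\tau^2)[F(x_*)-x_*]\,W\sum_i(N_i^*)^{-1/3}. \label{Sstar}
\end{equation}
This vanishes for $x_r\le x_s$ and grows as $W^{2/3}$ for $x_s<x_r$, in agreement with Eq.~(\ref{amont}). At $\kappa=1$ these are the rolling and rolling-sliding solutions of Ref.~\cite{he}. Setting $S^*=0$ and $\mu_L=k$, and using $(p_R-p_L)/(p_R+p_L)=\tan\delta/\tan\gamma$, we obtain their common boundary in closed form:
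\begin{equation}
\tan\gamma=\frac{k}{\kappa}\,\frac{\rho^2(1+\rho)}{1+\rho^2},\qquad
\tan\delta=\frac{(1-\rho^3)\tan\gamma}{1+\rho^3+2k\rho^3\tan\gamma},\qquad 0<\rho\le1.
\end{equation}

For an arbitrary solution we define the excess force $X=T-x_*W$, so that $T-\mu_iN_i=(1+\tau\mu_i)X$. Equation (\ref{min}) implies $\dot T\ge\min\{x_s,F(x)\}\dot W$. Hence, in either regime,
\begin{equation}
\dot X\ge0\quad\text{whenever}\quad X\le0. \label{lower}
\end{equation}

Consider first the rolling regime, $x_r<x_s$. {\it For a fresh ball the proportional solution is the only one. After any preparation, all sliding and microslip cease at a finite load, and as $W\to\infty$,}
\begin{equation}
T=x_rW+[C+o(1)]\,W^{-\alpha},\qquad
\alpha=\frac{\kappa\tau^2}{3(1+\kappa\tau^2)}\left[\frac{1-\rho^3}{\rho(1+\rho)}\right]^2, \label{alpha}
\end{equation}
{\it where $\rho=\rho(x_r)$ and the constant $C$ depends on the preparation.}

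By Eq.~(\ref{lower}), $X$ is bounded below. Thus Eq.~(\ref{halfint}) holds with the lower sign, with $\mu=\mu_i$ and a fixed $c$. Also $T$ is eventually positive, so $S$ is bounded below. For a fresh ball we have $X\ge0$, $c=0$ and $S\ge0$.

At a time when $X>0$ we have $N_i<N_i^*$, and the inequality of arithmetic and geometric means gives
\[
\tfrac23TN_i^{-1/3}+\tfrac13\mu_iN_i^{2/3}\ge\bigl(T^*+\tfrac23X\bigr)(N_i^*)^{-1/3}.
\]
The right side of Eq.~(\ref{compat}) is then at most $\kappa\tau\sum_i(N_i^*)^{2/3}=T^*\sum_i(N_i^*)^{-1/3}$. It follows that
\begin{equation}
\tfrac23X\sum_i(N_i^*)^{-1/3}\le2E(c)-\inf S.
\end{equation}
For a fresh ball the right side is zero. So $X=0$ at all times, which proves uniqueness. After a preparation we obtain $X=O(W^{1/3})$.

Equation (\ref{half}), with both signs, now gives $h_i-\mu_in=O(W^{1/3})$ for $n\le N_i$. Therefore $h_i$ can touch a bound at $n<N_i$ only if $(k-\mu_i)(N_i-n)=O(W^{1/3})$. Since $\mu_i<k$, these $n$ have $m$-measure $O(W^{-1})$, which is small compared with $u'(N_i)$. Moreover $|\dot h_i|\le|\dot T|+k|\dot N_i|$, and $\dot S=0$ for large $W$. Equation (\ref{rate}) becomes
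\[
\dot T-F(x)\dot W=o(1)\,(|\dot T|+\dot W),
\]
so that $\dot T=[x_r+o(1)]\dot W$. Because $0<x_r<x_s$, we have $|\dot T|\le k\dot N_i$ beyond some load. The bounds at $n<N_i$ then recede, and all slip stops.

From that load onward the right side of Eq.~(\ref{rate}) vanishes, and
\begin{equation}
W\,dx/dW=F(x)-x
\end{equation}
holds exactly. This smooth scalar equation has a linearly stable fixed point at $x_r$, so $x-x_r=[C+o(1)]W^{F'(x_r)-1}$. Differentiating Eq.~(\ref{F}), with $p_R-p_L=(N_R-N_L)/W$, gives $F'(x_r)=-\alpha$ and proves Eq.~(\ref{alpha}). The constant $C$ vanishes only if $X$ is exactly zero when slip ends.

\paragraph*{Rolling-sliding solutions}

Now let $x_s\le x_r$. {\it For a fresh ball the proportional solution is again the only one. If $x_s<x_r$, then after any preparation the forces equal those of the proportional solution beyond a finite load.}

Here Amontons' law gives $X\le0$, so $X$ is non-decreasing by Eq.~(\ref{lower}). Once zero, it stays zero, which settles the case of a fresh ball. After a preparation $X$ is bounded. Equation (\ref{halfint}), with both signs, and Eq.~(\ref{compat}) then give $S=S^*+O(1)$. For $x_s<x_r$ this diverges by Eq.~(\ref{Sstar}), so $S$ must increase at some time after $t_0$. At that time $T=kN_L$, that is, $X=0$.

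\paragraph*{Many-body solutions}

Finally, consider any finite assembly of bodies in three dimensions, with Hertzian contacts $j$ that just touch at zero load. Let $q$ be the vector of small translations and rotations, modulo motions that affect no contact. Torsional couples are neglected. The normal and tangential displacements $u_j(q)$ and ${\bf v}_j(q)$ are linear in $q$. A loading is {\it slip-free} if $\kappa|\dot{\bf v}_j|\le k\dot u_j$ at every contact, and then \cite{md,johnson}
\[
N_j=A_ju_j^{3/2},\qquad \dot{\bf T}_j=\tfrac32\kappa A_ju_j^{1/2}\dot{\bf v}_j,
\]
with constants $A_j>0$. We raise the external forces from zero in fixed ratios, as $t^{3/2}f$. As before, $q(t)$ is continuous, starts from zero, and is locally absolutely continuous for $t>0$. {\it If $k^2\le24\kappa$, there is at most one slip-free solution, and it is proportional.} For $0\le\nu\le1/2$ this includes all $k\le4$.

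Put ${\bf w}_j=\sqrt\kappa\,{\bf v}_j$ and $r_j=(u_j/t)^{1/2}$. Both $q$ and $\dot q$ lie in the convex cone $K$ defined by $|{\bf w}_j|\le\sqrt{24}\,u_j$ for all $j$. On this cone $|q|\le{\rm const}\sum_ju_j$. The time derivative of the equilibrium equations is
\begin{equation}
\sum_jA_jr_j\bigl[\dot u_j\,u_j(\xi)+\dot{\bf w}_j\cdot{\bf w}_j(\xi)\bigr]=f\cdot\xi
\quad\text{for all }\xi. \label{virt}
\end{equation}
Taking $\xi=\dot q$ and integrating gives $\sum_j\int_0^tu_j^{1/2}\dot u_j^2\,dt'\le{\rm const}\,t^{1/2}\sum_ju_j$. By the Schwarz inequality the left side is at least $(16/25t)\sum_ju_j^{5/2}$. Hence the $r_j$ are bounded.

Define ${\cal F}$ on $K$ by
\[
{\cal F}(q)\cdot\xi=\sum_jA_ju_j(q)^{1/2}\bigl[u_j(q)u_j(\xi)+{\bf w}_j(q)\cdot{\bf w}_j(\xi)\bigr].
\]
It is continuous, and ${\cal F}(q)\cdot q/|q|\to\infty$ as $|q|\to\infty$ in $K$. For any such map on a closed convex cone, the Hartman-Stampacchia theorem \cite{ks} supplies a point $q_*\in K$ with $[{\cal F}(q_*)-f]\cdot(\xi-q_*)\ge0$ for all $\xi\in K$. We fix one such point, and write $r_{*j}^2=u_j(q_*)$ and ${\bf w}_{*j}={\bf w}_j(q_*)$. Choosing $\xi=\dot q$ here and $\xi=\dot q-q_*$ in Eq.~(\ref{virt}), we find
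\begin{equation}
\sum_jA_jG_j\le0,\qquad
G=(r\dot u-r_*^3)(\dot u-r_*^2)+(r\dot{\bf w}-r_*{\bf w}_*)\cdot(\dot{\bf w}-{\bf w}_*). \label{G}
\end{equation}

Let $z=(\sqrt r-\sqrt{r_*})^2$. The tangential term of $G$ is at least $-z|\dot{\bf w}||{\bf w}_*|\ge-24zr_*^2\dot u$. Writing $\dot u=r^2+y$, where $y=t\,d(r^2)/dt$, we obtain $G\ge ry^2+\varphi(r)y+\omega(r)$, with
\begin{align*}
\varphi&=(r-r_*)(2r^2+2rr_*+r_*^2)-24zr_*^2,\\
\omega&=z\bigl[(\sqrt r+\sqrt{r_*})^2(r+r_*)(r^2+rr_*+r_*^2)-24r^2r_*^2\bigr].
\end{align*}
The three factors in the bracket are at least $4\sqrt{rr_*}$, $2\sqrt{rr_*}$ and $3rr_*$. Hence $\omega>0$ unless $r=r_*$. Clearly $\varphi<0$ for $r<r_*$. For $r>r_*$ we have $4zr_*\le(r-r_*)^2$, so $\varphi\ge(r-r_*)(2r^2-4rr_*+7r_*^2)>0$. Thus
\begin{equation}
{\cal L}=\sum_jA_j\int_{r_{*j}}^{r_j}2s\,\varphi_j(s)\,ds\ge0,\qquad
t\dot{\cal L}\le-\sum_jA_j\omega_j\le0.
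\end{equation}

Since ${\cal L}$ is bounded, $\sum_jA_j\omega_j/t$ is integrable at $t=0$. There is therefore a sequence of times tending to zero along which all $r_j\to r_{*j}$, and so ${\cal L}\to0$. Being non-negative and non-increasing, ${\cal L}$ vanishes identically, and $u_j=tr_{*j}^2$. Equation (\ref{G}) then gives $\dot{\bf w}_j={\bf w}_{*j}$ wherever $r_{*j}>0$. At the other contacts both vectors vanish, by the definition of $K$. Every slip-free solution therefore equals $tq_*$.

{\it For every $k^2>24\kappa$ there is an assembly with three slip-free solutions.} Take one body standing on two identical spherical feet, which rest on two parallel planes of slope $\mu$. The contacts lie in a vertical plane of symmetry, and the weight acts through their midpoint. We place them so that a rotation about this midpoint gives $v=-bu$ at each foot, with $b=\sqrt{3/(2\kappa)}$. Force and torque balance allow
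\[
N_\pm=N_0(1\pm\epsilon),\qquad T_\pm=N_0(\mu\pm\epsilon/b),
\]
and the kinematic constraint is that $v+bu$ be the same at both feet. For proportional loading this reads $\psi(\epsilon)=\psi(-\epsilon)$, where
\[
\psi(\epsilon)=(\mu+\epsilon/b)(1+\epsilon)^{-1/3}+\kappa b(1+\epsilon)^{2/3}.
\]
For $\epsilon\ne0$ this is a linear equation for $\mu$, whose root tends to $3/b+2\kappa b=\sqrt{24\kappa}$ as $\epsilon\to0$. We choose $\epsilon$ small and give the planes the corresponding slope. The values $0$ and $\pm\epsilon$ then yield three solutions, all with $|T_\pm|<kN_\pm$.

\bigskip

The elastic and plastic regimes of the groove can thus be distinguished by how they forget. In the plastic regime, sliding removes the preparation from the forces at a finite load. In the elastic regime the excess force decays only as $W^{-\alpha}$, with an exponent that varies continuously with the geometry. In a symmetric groove $\alpha=0$, and the excess force is permanent. The indeterminacy is always resolved when gravity is raised from zero, but its resolution for all histories requires a groove that cannot wedge.

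Some questions remain. For $k\tan\gamma\ge1$, our example of non-uniqueness uses a load that vanishes or pulls the ball outward. We have not decided whether general histories with $P_i>0$ can also fail there. For many bodies, we have not shown that a slip-free solution exists, nor excluded other solutions that slip. The opening of contacts, and the elastic coupling of normal and shear tractions between dissimilar materials, lie outside the model treated here.

\end{document}
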